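\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\dd{{\mathrm d}}
\newcommand\ii{\sqrt{-1}}
\newcommand\ta{\theta}
\newcommand\af{\alpha}
\newcommand\ld{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Two-Convex Lagrangians and the Heat Equation]{Two-Convex Lagrangian Mean Curvature Flows\\ via the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

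\begin{abstract}
We give an elementary proof of the theorem of Tsai, Tsui and Wang that the mean curvature flow of a compact two-convex Lagrangian exists for all time and converges to a flat Lagrangian. The proof uses an auxiliary metric \eqref{defW}, obtained by rotating the ambient splitting through an angle that solves the heat equation. This metric gives the slope bound, an explicit curvature estimate, and exponential convergence. No blow-up argument is needed. The same proof covers area-decreasing Lagrangians.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete flat K\"ahler manifold of real dimension $2n$, with complex structure $J$. Suppose that $TM$ is the orthogonal sum of two parallel Lagrangian subbundles, and write $\pi_1,\pi_2$ for the projections onto them. The model is $\BC^n=\BR^n\oplus\ii\,\BR^n$, or its quotient by a lattice. Submanifolds are understood to be immersed, connected, and without boundary.

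A Lagrangian submanifold $L$ is \emph{graphical} if $\pi_1$ is injective on each tangent space. Then $T_pL$ is the graph of a symmetric matrix, with eigenvalues $\ld_i=\tan\ta_i$, $|\ta_i|<\frac\pi2$. If $a_1,\dots,a_n\in\pi_1(T_pM)$ are orthonormal eigenvectors, the vectors
\begin{align}
e_i=\cos\ta_i\,a_i+\sin\ta_i\,J(a_i) \label{frame}
\end{align}
form an orthonormal basis of $T_pL$.

\subsection{Two-Convex Lagrangians}

\begin{defn}
A graphical Lagrangian is \emph{two-convex} if, at every point, $\ld_i+\ld_j>0$ and $1+\ld_i\ld_j>0$ whenever $i\neq j$.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{TTW24}.

\begin{thm}[Tsai--Tsui--Wang] \label{main1}
The mean curvature flow starting from a compact, graphical, two-convex Lagrangian in $M$ is defined for all $t\geq0$. It stays graphical and two-convex, and converges smoothly to a totally geodesic, hence flat, Lagrangian as $t\to\infty$.
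\end{thm}

The convex case, $\ld_i>0$, is due to Smoczyk and Wang \cite{SW02}. The proof in \cite{TTW24} starts from the evolution equations of two logarithmic determinants. It bounds the curvature by a blow-up argument, using the Krylov--Safonov estimate as in \cite{NY11} and the Bernstein theorem of \cite{TW02}. It then obtains convergence from Simon's theorem \cite{Simon83}. An alternative for long-time existence, noted there, is to combine Huisken's monotonicity formula with White's regularity theorem as in \cite{W02}. The sequel \cite{TTW25} treats entire graphs, also by blow-up, and deduces $|A|^2\leq C/t$ from the interior estimate of \cite{NY11}. More recently, Lee and Wang \cite{LW26a,LW26b} studied the almost isoclinic condition, which in a graph chart reads
\begin{align}
1+\ld_i\ld_j>0\,, \quad\text{or equivalently}\quad |\ta_i-\ta_j|<\frac\pi2\,, \quad\text{for all } i,j ~. \label{AI}
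\end{align}
They show that it is preserved by means of the log-concavity of $\prod_{i<j}\cos(\ta_i-\ta_j)$.

The proof below uses none of these results. Apart from the basic facts recalled at the start of section \ref{sec_evol}, its analytic tools are the maximum principle and Duhamel's formula for the linear heat equation. It has three steps.
\begin{enumerate}
\item Condition \eqref{AI} says that there is an angle $\af$ for which $\cos\af$ and all the $\cos(2\ta_i-\af)$ are positive. We let $\af$ evolve by the heat equation, and show that the tensor $W$ with eigenvalues $\cos(2\ta_i-\af)$ stays uniformly positive. This preserves \eqref{AI} and bounds the slope.
\item When measured with $W$, the squared gradient of any solution of the heat equation is a subsolution, up to a power of $t$. This gives a Poincar\'e inequality for the heat kernel, together with its reverse.
\item The Poincar\'e inequality for the Gauss map, combined with step (2) for the coordinate functions, gives $|A|^2\leq C/t$ with an explicit $C$. The reverse inequality gives exponential convergence.
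\end{enumerate}
The inequality $\ld_i+\ld_j>0$ plays no part in these steps. Its preservation is checked separately.

Several ingredients are borrowed. Rotation through a constant angle is the Lewy transformation used by Yuan \cite{Y02}, and for constant $\af$ the tensor $W$ is essentially the one in \cite{SW02}. Section \ref{sec_preserve} adapts the argument of Tsui and Wang \cite{TW04}, whose applicability here is pointed out in \cite{TTW24}. Deriving Poincar\'e inequalities from a gradient estimate is the Bakry--\'Emery method \cite[\S4.7]{BGL14}; see \cite{HN14} for the Ricci flow. Step (3) is related to the use of a bounded subsolution to find a scale of small energy for harmonic maps \cite{GH82}, and to the work of Li and Tam on harmonic functions of linear growth \cite{LT89}. What appears to be new is the rotation by a solution of the heat equation, and the direct curvature estimate that results from it.

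\subsection{Area-Decreasing Lagrangians}

A graphical Lagrangian is \emph{area-decreasing} if $|\ld_i\ld_j|<1$ whenever $i\neq j$. This also implies \eqref{AI}, so the second theorem of \cite{TTW24} is proved at the same time.

\begin{thm}[Tsai--Tsui--Wang] \label{main2}
Theorem \ref{main1} holds with ``area-decreasing'' in place of ``two-convex''.
\end{thm}

Section \ref{sec_evol} constructs $W$, section \ref{sec_curv} proves the curvature estimate, and section \ref{sec_proof} deduces the two theorems.

\section{Evolution Equations} \label{sec_evol}

Let $F:L\times[0,T)\to M$ be the maximal mean curvature flow of a compact graphical Lagrangian that satisfies \eqref{AI} at $t=0$. Write $g$ for the induced metric and $A$ for the second fundamental form. We use the following standard facts; see \cite{Smoczyk12,Baker10} for (b) and (c).
\begin{enumerate}
\item[(a)] The flow remains Lagrangian \cite{Smoczyk96}.
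\item[(b)] $(\pl_t-\Delta)|A|^2\leq c_0|A|^4$ for a constant $c_0=c_0(n)>0$.
\item[(c)] If $|A|$ is bounded on $L\times[0,T)$, then $T=\infty$ and each $|\nabla^kA|$ is bounded on $L\times[0,\infty)$.
\item[(d)] (Hamilton's maximum principle, \cite[\S9]{Ham82}, \cite[Ch.~4]{CK04}.) Let a symmetric $2$-tensor satisfy $(\pl_t-\Delta)Q=N(Q)$, where $N$ is affine in $Q$ with smooth coefficients. Suppose that $N(Q)(X,X)\geq0$ whenever $Q\geq0$ and $Q(X,\cdot)=0$. Then $Q\geq0$ is preserved.
\end{enumerate}

It is convenient to lift the flow to $\BC^n$. This is the universal cover of $M$, and the deck transformations have the form $z\mapsto Oz+c$ with $O\in O(n)$. At $t=0$, the expression $|\pi_1\dd F(\cdot)|^2$ is a flat metric on $L$. By Bieberbach's theorem, $L$ is finitely covered by a flat torus $\BR^n/\Gamma$. It suffices to treat the flow of this cover, so we take $L=\BR^n/\Gamma$. Lift the flow to $F:\BR^n\times[0,T)\to\BC^n$, with coordinates chosen so that $\re F(x,0)=x$. This normalization forces $\Gamma$ to act on $\BC^n$ by translations. Hence there is a real matrix $\Lambda$ such that
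\begin{align}
F(x+\gamma,t)=F(x,t)+\gamma+\ii\,\Lambda\gamma \qquad\text{for all }\gamma\in\Gamma ~. \label{period}
\end{align}
Since $\pl_tF=\Delta F$, the components $z^1,\dots,z^n$ of $F$ solve the heat equation. Their differentials are well defined on $L$.

\subsection{The Heat Operator on Tensors}

Define $D_t$ to be $\pl_t$ on functions, $D_t\xi=\pl_t\xi+\xi\circ\Ric$ on one-forms, and $D_tX=\pl_tX-\Ric(X)$ on vector fields. Extend it to all tensors as a derivation, and put $\Box=D_t-\Delta$, where $\Delta$ is the rough Laplacian. Then $\Box$ commutes with the contraction of an upper and a lower index, and
\begin{align}
\Box(\dd f)=\dd(\Box f) ~,\qquad
\Box(U\otimes V)=\Box U\otimes V+U\otimes\Box V-2\sum_k\nabla_kU\otimes\nabla_kV ~. \label{rules}
\end{align}
The first identity is the Ricci identity $\dd\Delta f=\Delta\dd f-\dd f\circ\Ric$.

We write $2$-tensors as matrices in an orthonormal frame. Let $h_k$ be the symmetric matrix with entries $h_{kij}=\ip{A(e_k,e_i)}{J(e_j)}$, so that $\nabla_k\dd z^j=\ii\,\dd z^j\circ h_k$. Consider
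\[
g=\sum_j\dd z^j\otimes\dd\bar z^j \qquad\text{and}\qquad B=\sum_j\dd z^j\otimes\dd z^j ~.
\]
The first tensor is the induced metric because $L$ is Lagrangian. The second satisfies $|B(X,X)|\leq|X|^2$, and is diagonal with entries $e^{2\ii\ta_i}$ in the frame \eqref{frame}. Since $\Box\dd z^j=0$, the product rules give
\begin{align}
\Box g=-2\sum_kh_k^2 ~,\qquad \Box B=2\sum_kh_kBh_k ~,\qquad \nabla_kB=\ii\,(h_kB+Bh_k) ~. \label{evolB}
\end{align}

We also need the Bochner formula for an arbitrary time-dependent metric $G$ on $L$. Suppose that $\Box f=0$, and define $X$ by $G(X,\cdot)=\dd f$. Apply \eqref{rules} to $|\dd f|_G^2=2\,\dd f(X)-G(X,X)$. The terms containing $\Box X$ cancel, and what remains is
\[
-(\Box G)(X,X)+\sum_k\Big[-4(\nabla_k\dd f)(\nabla_kX)+4(\nabla_kG)(X,\nabla_kX)+2G(\nabla_kX,\nabla_kX)\Big] ~.
\]
Substituting $\nabla_k\dd f=(\nabla_kG)(X,\cdot)+G(\nabla_kX,\cdot)$, we find
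\begin{align}
\Box|\dd f|_G^2=-(\Box G)(X,X)-2\sum_kG(\nabla_kX,\nabla_kX) ~. \label{Bochner}
\end{align}

\subsection{The Rotated Metric}

Put $\ta_0=0$. At $t=0$, any two of $\ta_0,\ta_1,\dots,\ta_n$ differ by less than $\frac\pi2$. The continuous function $\af_0=\max_{0\leq i\leq n}\ta_i+\min_{0\leq i\leq n}\ta_i$ therefore satisfies
\[
|2\ta_i-\af_0|<\frac\pi2 \qquad\text{for } i=0,1,\dots,n ~.
\]
Replace $\af_0$ by a smooth approximation with the same property. Choose $\ep\in(0,1)$ such that $\cos(2\ta_i-\af_0)\geq\ep$ on $L$ for $i=0,1,\dots,n$. Let $\af$ solve $\Box\af=0$ on $L\times[0,T)$ with initial value $\af_0$, and define
\begin{align}
W=\re\big(e^{-\ii\af}B\big) ~. \label{defW}
\end{align}
By the maximum principle, $|\af|<\frac\pi2$ and $\cos\af\geq\ep$ at all times.

For $1\leq k\leq n$, write $\af_k$ for $\nabla_k\af$, regarded as a scalar matrix where appropriate. Since $\Box e^{-\ii\af}=|\nabla\af|^2e^{-\ii\af}$, equations \eqref{rules} and \eqref{evolB} give
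\begin{align} \begin{split}
\Box W&=|\nabla\af|^2W+2\sum_k\big[h_kWh_k-\af_k(h_kW+Wh_k)\big] \\
&=2\sum_k(h_k-\af_k)W(h_k-\af_k)-|\nabla\af|^2W ~.
\end{split} \label{evolW} \end{align}

\subsection{Quantitative Bounds}

The following estimates all come from \eqref{evolW}.

\begin{prop} \label{prop_W}
On $L\times[0,T)$:
\begin{enumerate}
\item[(i)] $\ep g\leq W\leq g$.
\item[(ii)] The flow is graphical, with $|\pi_1X|\geq\frac\ep3|X|$ for tangent vectors $X$, and \eqref{AI} holds.
\item[(iii)] $\Box\tr W\geq2\ep|A|^2-n\ep|\nabla\af|^2$.
\item[(iv)] $\Box|\dd f|_W^2\leq|\nabla\af|^2\,|\dd f|_W^2$ wherever $\Box f=0$.
\item[(v)] $t\,|\nabla\af|^2\leq\ep^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (iii) we use the identity $2(h_k-\af_k)^2+2h_k^2-\af_k^2=(2h_k-\af_k)^2$.

(i) The upper bound follows from $|B(X,X)|\leq|X|^2$. The tensor $Q=W-\ep g$ is non-negative at $t=0$. By \eqref{evolB} and \eqref{evolW},
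\[
\Box Q=2\sum_k(h_k-\af_k)Q(h_k-\af_k)-|\nabla\af|^2Q+\ep\sum_k(2h_k-\af_k)^2 ~.
\]
The Ricci terms in $D_tQ$ vanish on a null vector of $Q$, so (d) gives $Q\geq0$.

(ii) Let $X$ be a unit vector, and write $\dd F(X)=\xi+\ii\,\eta$ with $\xi,\eta\in\BR^n$. Since $\cos\af>0$,
\[
\ep\leq W(X,X)=\cos\af\,(|\xi|^2-|\eta|^2)+2\sin\af\,\ip{\xi}{\eta}\leq3|\xi| ~.
\]
Thus the flow is graphical. We have $|2\ta_i-\af|<\frac{3\pi}2$, and $\cos(2\ta_i-\af)>0$ by (i). Hence $|2\ta_i-\af|<\frac\pi2$ for every $i$, which implies \eqref{AI}.

(iii) By \eqref{evolB}, $D_t(g^{-1})=2\sum_kh_k^2$. Therefore
\begin{align*}
\Box\tr W&=\tr(\Box W)+2\sum_k\tr(Wh_k^2)=\sum_k\tr\big(W(2h_k-\af_k)^2\big) \\
&\geq\ep\sum_k|2h_k-\af_k|^2\geq\ep\big(2|A|^2-n|\nabla\af|^2\big) ~.
\end{align*}

(iv) By (i) and \eqref{evolW}, $\Box W\geq-|\nabla\af|^2W$. Now use \eqref{Bochner} with $G=W$.

(v) Let $u=\ep^2t\,|\dd\af|_W^2+\ep-\cos\af$. By (i), $|\nabla\af|^2\leq|\dd\af|_W^2\leq\ep^{-1}|\nabla\af|^2$. From (iv) and $\Box\cos\af=|\nabla\af|^2\cos\af$ we get
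\[
\Box u\leq|\nabla\af|^2(u-\ep)+\ep^2|\dd\af|_W^2\leq|\nabla\af|^2u ~.
\]
Since $u\leq0$ initially, $u\leq0$ at all times.
\end{proof}

\section{A Curvature Estimate} \label{sec_curv}

\subsection{The Poincar\'e Inequality}

Fix $(p_0,t_0)\in L\times(0,T)$. Given $s\leq t_0$ and $\phi\in C^\infty(L)$, solve $\Box f=0$ with $f(\cdot,s)=\phi$. By the maximum principle, $f(p_0,t_0)=\int\phi\,\dd\nu_s$ for a probability measure $\nu_s$ on $L$, the heat kernel measure based at $(p_0,t_0)$. A function integrated against $\nu_s$ is always evaluated at time $s$. For a smooth function $u$ on $L\times[s,t_0]$, Duhamel's formula reads
\begin{align}
u(p_0,t_0)=\int u\,\dd\nu_s+\int_s^{t_0}\!\!\int\Box u\,\dd\nu_r\,\dd r ~. \label{Duhamel}
\end{align}
In particular, $\int u\,\dd\nu_r$ is non-increasing in $r$ if $\Box u\leq0$. Set
\[
\Var_s(f)=\int f^2\dd\nu_s-\Big(\int f\,\dd\nu_s\Big)^2 \qquad\text{and}\qquad \kappa=\ep^{-1}2^{1/\ep^2} ~.
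\]

\begin{prop}
Let $t_0/2\leq s\leq r\leq t_0$, and let $\Box f=0$ on $L\times[s,t_0]$. Then
\begin{gather}
\int|\nabla f|^2\dd\nu_r\leq\kappa\int|\nabla f|^2\dd\nu_s ~, \label{gradient} \\
\frac2\kappa(t_0-s)\,|\nabla f|^2(p_0,t_0)\leq\Var_s(f)\leq2\kappa(t_0-s)\int|\nabla f|^2\dd\nu_s ~. \label{Poincare}
\end{gather}
Inequality \eqref{gradient} also holds for $f=\ip{F}{v}$, where $v\in\BR^{2n}$ is constant.
\end{prop}

\begin{proof}
By Proposition \ref{prop_W} (iv) and (v), $\Box\big(t^{-1/\ep^2}|\dd f|_W^2\big)\leq0$. Together with $|\nabla f|^2\leq|\dd f|_W^2\leq\ep^{-1}|\nabla f|^2$, this proves \eqref{gradient}. The argument only requires $\dd f$ to be defined on $L$, so it covers $\ip{F}{v}$. Taking $u=f^2$ in \eqref{Duhamel} gives
\[
\Var_s(f)=2\int_s^{t_0}\!\!\int|\nabla f|^2\dd\nu_r\,\dd r ~.
\]
Apply \eqref{gradient} to the pairs of times $(r,t_0)$ and $(s,r)$ to obtain \eqref{Poincare}.
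\end{proof}

Since $f(\cdot,s)$ can be prescribed freely, the upper bound in \eqref{Poincare} holds for every smooth function on $L$.

\subsection{The Tilt Function}

Let $\Pi$ be the $2n\times2n$ matrix of the orthogonal projection onto the tangent space. It is well defined on $L\times[0,T)$, and $|\nabla\Pi|^2=2|A|^2$. Let $\Pi_0$ be the projection onto a fixed Lagrangian plane, and let $v_1,\dots,v_n$ be an orthonormal basis of the orthogonal complement of that plane. With $f_j=\ip{F}{v_j}$, the \emph{tilt} relative to $\Pi_0$ is
\begin{align}
\psi=\frac12|\Pi-\Pi_0|^2=\tr\big(\Pi(I-\Pi_0)\big)=\sum_j|\nabla f_j|^2 ~. \label{tilt}
\end{align}
The vectors $v_j,Jv_j$ form an orthonormal basis of $\BR^{2n}$. Moreover, $\ip{A}{v_j}=\nabla^2f_j$ and $\ip{A(e_k,e_i)}{Jv_j}=\ip{h_k\nabla f_j}{e_i}$. It follows that $|A|^2=\sum_j|\nabla^2f_j|^2+\sum_{j,k}|h_k\nabla f_j|^2$. Hence \eqref{Bochner} with $G=g$ gives
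\begin{align}
\Box\psi=-2|A|^2+4\sum_{j,k}|h_k\nabla f_j|^2\leq(4\psi-2)|A|^2 ~. \label{evolpsi}
\end{align}

\subsection{The Estimate}

The idea is that a point of large curvature forces a definite amount of energy at every larger scale, while the total energy is bounded.

\begin{thm} \label{thm_curv}
On $L\times[0,T)$,
\[
t\,|A|^2\leq c_0^{-1}\exp\big(8n(c_0+4)\kappa^2\ep^{-2}\big) ~.
\]
\end{thm}

\begin{proof}
Fix $T'<T$, and let $(p_0,t_0)$ maximize $t|A|^2$ on $L\times[0,T']$. Put $K=|A|^2(p_0,t_0)$. We may assume that $c_0Kt_0>1$. Then $|A|^2\leq2K$ on $L\times[t_0/2,t_0]$, and $\sigma=(2c_0K)^{-1}$ is less than $t_0/2$. With $\nu_s$ based at $(p_0,t_0)$, let
\[
E(s)=\int|A|^2\dd\nu_s ~.
\]
Apply \eqref{Duhamel} to $\tr W$, which takes values in $[0,n]$. By Proposition \ref{prop_W} (iii) and (v),
\begin{align}
\int_{t_0/2}^{t_0}E(s)\,\dd s\leq\frac1{2\ep}\Big(n+\frac{n\log2}{\ep}\Big)\leq\frac n{\ep^2} ~. \label{energy}
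\end{align}

Now fix $s\in[t_0/2,t_0-\sigma]$. Summing the upper bound in \eqref{Poincare} over the entries of $\Pi(\cdot,s)$ gives
\[
\iint\frac12|\Pi(p,s)-\Pi(p',s)|^2\,\dd\nu_s(p)\,\dd\nu_s(p')\leq4\kappa(t_0-s)E(s) ~.
\]
Hence there is a point $p'$ such that the tilt relative to $\Pi_0=\Pi(p',s)$ satisfies $\int\psi\,\dd\nu_s\leq4\kappa(t_0-s)E(s)$. By \eqref{tilt} and \eqref{gradient},
\begin{align}
\int\psi\,\dd\nu_r\leq4\kappa^2(t_0-s)E(s) \qquad\text{for all } r\in[s,t_0] ~. \label{smalltilt}
\end{align}
On $L\times[t_0-\sigma,t_0]$, consider $u=(t-t_0+\sigma)|A|^2+\psi$. There $c_0\sigma|A|^2\leq1$, so (b) and \eqref{evolpsi} give
\[
\Box u\leq|A|^2+c_0\sigma|A|^4+(4\psi-2)|A|^2\leq8K\psi ~.
\]
By \eqref{Duhamel} and \eqref{smalltilt},
\[
\sigma K\leq u(p_0,t_0)\leq(1+8\sigma K)\cdot4\kappa^2(t_0-s)E(s) ~.
\]
As $\sigma K=(2c_0)^{-1}$, this says that
\[
\frac1{t_0-s}\leq8(c_0+4)\kappa^2E(s) ~.
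\]
Integrate over $s\in[t_0/2,t_0-\sigma]$ and use \eqref{energy}:
\[
\log(c_0Kt_0)=\log\frac{t_0}{2\sigma}\leq8n(c_0+4)\kappa^2\ep^{-2} ~.
\]
Since $T'$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of the Main Theorems} \label{sec_proof}

Two-convexity implies \eqref{AI}, so sections \ref{sec_evol} and \ref{sec_curv} apply to the flow in Theorem \ref{main1}.

\subsection{Preserving Two-Convexity} \label{sec_preserve}

By Proposition \ref{prop_W} (ii), the flow is graphical and $1+\ld_i\ld_j>0$. Nothing more is needed when $n=1$, so let $n\geq2$. The tensor $Q=\im B$ has eigenvalues $\mu_i=\sin2\ta_i$, and
\[
\mu_i+\mu_j=\frac{2(\ld_i+\ld_j)(1+\ld_i\ld_j)}{(1+\ld_i^2)(1+\ld_j^2)} ~.
\]
Order the eigenvalues increasingly. We must show that $\mu_1+\mu_2$ stays positive. Recall that it is the minimum of $Q(X,X)+Q(Y,Y)$ over orthonormal pairs $X,Y$.

Choose $\delta>0$ with $\mu_1+\mu_2>\delta$ at $t=0$. Suppose that $\mu_1+\mu_2$ reaches $\delta e^{-t}$ for the first time at $(p,t_0)$. Extend the frame \eqref{frame} at that point by parallel transport along radial geodesics, and then in time by $D_te_i=\sum_kh_k^2e_i$. It stays orthonormal by \eqref{evolB}, and $\nabla e_i=0$, $\Delta e_i=0$ at $(p,t_0)$. At this point, the function $u=Q(e_1,e_1)+Q(e_2,e_2)$ satisfies $\nabla u=0$ and $\Box u\leq-\delta e^{-t_0}<0$. On the other hand, $\mu_i+\mu_j>0$ there for $i\neq j$, so \eqref{evolB} gives
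\begin{align}
\Box u=2\sum_{i=1}^2\sum_{j,k}(\mu_i+\mu_j)h_{kij}^2\geq4\sum_k\big(\mu_1h_{k11}^2+\mu_2h_{k22}^2\big) ~. \label{twopos}
\end{align}
This forces $\mu_1<0$, and thus $|\mu_1|<\mu_2\leq1$. By \eqref{evolB}, $(\nabla_kQ_{ii})^2=4(1-\mu_i^2)h_{kii}^2$. Therefore $\nabla u=0$ implies
\[
(1-\mu_1^2)h_{k11}^2=(1-\mu_2^2)h_{k22}^2 ~,
\]
and so $h_{k11}^2\leq h_{k22}^2$ for every $k$. The right hand side of \eqref{twopos} is then non-negative, a contradiction.

\subsection{Long-time Existence} \label{sec_long}

By Theorem \ref{thm_curv} and the smoothness of the flow near $t=0$, $|A|$ is bounded on $L\times[0,T)$. By (c), $T=\infty$ and each $|\nabla^kA|$ is uniformly bounded.

\subsection{Convergence} \label{sec_conv}

By \eqref{period} and Proposition \ref{prop_W} (ii), $\re F(\cdot,t)$ induces a local diffeomorphism $L\to\BR^n/\Gamma$. It is a covering map homotopic to the identity, hence a diffeomorphism, and its inverse is $\frac3\ep$-Lipschitz. In particular, the diameter of $(L,g(t))$ is at most a constant $R$.

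By \eqref{period}, $w=\im F-\Lambda\re F$ is a well defined map $L\times[0,\infty)\to\BR^n$, and $\Box w=0$. Let $f$ be one of its components. Put $\tau=2\kappa R^2$, and let $s\geq\tau$. The lower bound in \eqref{Poincare}, with $t_0=s+\tau$ and $p_0$ arbitrary, gives
\[
|\nabla f|(\cdot,s+\tau)\leq\frac{\osc f(\cdot,s)}{2R} ~,
\qquad\text{and hence}\qquad
\osc f(\cdot,s+\tau)\leq\frac12\osc f(\cdot,s) ~.
\]
The intervals $[\min f(\cdot,t),\max f(\cdot,t)]$ are nested by the maximum principle. Thus $w$ converges uniformly to a constant vector $w_\infty$, at an exponential rate.

Regard $w(\cdot,t)$ as a function of $x=\re F\in\BR^n/\Gamma$. The lifted submanifold at time $t$ is then the graph
\[
\big\{x+\ii\,(\Lambda x+w(x,t)):x\in\BR^n\big\} ~.
\]
The bounds on the slope and on $|\nabla^kA|$ bound every $x$-derivative of $w$, uniformly in $t$. By interpolation on the fixed torus, $w\to w_\infty$ exponentially in every $C^k$ norm. The graphs therefore converge smoothly to an affine $n$-plane, which is Lagrangian because they are.

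It also follows that each $|\nabla^kA|$ decays exponentially. Integrating $\pl_tg=-2\ip{H}{A}$ and $\pl_tF=H$ in time, where $H$ is the mean curvature vector, we see that the immersions $F(\cdot,t):L\to M$ themselves converge smoothly. The limit is a totally geodesic Lagrangian immersion. This proves Theorem \ref{main1}.

\subsection{The Area-Decreasing Case}

Sections \ref{sec_long} and \ref{sec_conv} use only \eqref{AI}. In section \ref{sec_preserve}, take $Q=\re B$ instead. Its eigenvalues $\mu_i=\cos2\ta_i$ satisfy
\[
\mu_i+\mu_j=\frac{2(1-\ld_i^2\ld_j^2)}{(1+\ld_i^2)(1+\ld_j^2)} ~.
\]
By \eqref{evolB}, we again have $\Box Q=2\sum_kh_kQh_k$ and $(\nabla_kQ_{ii})^2=4(1-\mu_i^2)h_{kii}^2$. The argument of section \ref{sec_preserve} thus applies verbatim, and shows that $|\ld_i\ld_j|<1$ is preserved. This proves Theorem \ref{main2}.

\end{document}
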